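\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

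\title{On chemotaxis--Stokes systems with matrix-valued\\ sensitivities and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the chemotaxis--Stokes system with signal consumption has a unique global bounded classical solution in every bounded smooth domain of $\R^3$, for initial data of any size. The sensitivity may be any matrix field $S(x)$ with nonnegative symmetric part, provided that the normal is an eigenvector of $S$ and $S^T$ on the boundary. Without the fluid, the result holds in all dimensions $n\ge3$. The drift acting on the cells is the sum of a divergence-free field, which is large in $L^{n,\infty}$, and a chemotactic part. We show that the second part only has to be small in a small scale quasi-norm, and we derive this smallness from a Liouville theorem. Recent results of Shi, Wang, and Yang treat scalar sensitivities, either in $\R^3$ or without a fluid. With the fluid and a boundary both present, our result is new also for $S=I$.
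\end{abstract}

\tableofcontents

\section{Introduction}\label{Sec1}

Let $\Om\subset\R^n$, $n\ge3$, be a bounded domain with smooth boundary and outer unit normal $\nu$. We are concerned with the problem
\begin{equation}\label{sys}
\left\{
\begin{aligned}
u_t+\bb\cdot\nb u&=\Delta u-\div\big(uS(x,u,v)\nb v\big)&&\text{in }\Om\times(0,T),\\
v_t+\bb\cdot\nb v&=\Delta v-uv&&\text{in }\Om\times(0,T),\\
(\nb u-uS\nb v)\cdot\nu&=\nb v\cdot\nu=0&&\text{on }\pd\Om\times(0,T),\\
(u,v)|_{t=0}&=(u_0,v_0)&&\text{in }\Om .
\end{aligned}\right.
\end{equation}
Here $u$ is the density of a population of cells, $v$ is the concentration of a signal that they consume, and the sensitivity $S$ is an $n\times n$ matrix. The fluid velocity $\bb$ is either zero or, when $n=3$, the solution of the Stokes problem
\begin{equation}\label{stokes}
\bb_t-\Delta\bb+\nb\pi=u\nb\Phi,\qquad \div\bb=0,\qquad \bb|_{\pd\Om}=0,\qquad \bb|_{t=0}=\bb_0,
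\end{equation}
with a given potential $\Phi$. The coupling to a fluid goes back to Tuval et al.\ \cite{Tu}. Sensitivities with a rotational component were derived by Xue and Othmer \cite{XO} for bacteria swimming near a surface. The question addressed here is whether classical solutions with large data can blow up.

Most of the literature concerns $S=\chi I$ with $\chi>0$; see the survey \cite{LW}. In this case the system has an entropy, which goes back to Duan, Lorz, and Markowich \cite{DLM}. The entropy gives global classical solutions in two dimensions. In three dimensions it gives global weak solutions, as shown by Tao and Winkler \cite{TW} for $\bb=0$ and by Winkler \cite{W12} for \eqref{sys}--\eqref{stokes}. For $\bb=0$ and $n\ge3$, classical solutions were obtained in \cite{Tao,BK} when $\chi\|v_0\|_\infty$ is below a threshold depending on $n$. Very recently, Shi, Wang, and Yang proved global classical solvability for large data in two situations: the chemotaxis--Stokes system in $\R^3$ \cite{SWY1}, and the fluid-free system in bounded domains of any dimension \cite{SWY2}. These are the closest results to ours. To our knowledge, the regularity question raised by \cite{W12}, for a fluid in a bounded three-dimensional container, has remained open.

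Much less is known for matrix-valued $S$, because the entropy identity breaks down. For $\bb=0$ and large data, Winkler \cite{W15a} constructed generalized solutions, whose further regularity is listed as an open problem in \cite[Section 2]{LW}. In dimensions $n\ge3$, the boundedness results that we know of assume small data or an algebraic decay of $S$ as $u\to\infty$ \cite{CL,Zh}, or replace $\Delta u$ by a stronger nonlinear diffusion \cite{W15b}.

The difficulty is that both parts of the drift $\bb+S\nb v$ are critical. For constant $S$, the differential equations in \eqref{sys} are invariant under
\begin{equation}\label{scaling}
u_R(x,t)=R^2u(Rx,R^2t),\quad v_R(x,t)=v(Rx,R^2t),\quad \bb_R(x,t)=R\,\bb(Rx,R^2t).
\end{equation}
The maximum principle bounds $v$ in $L^\infty$. Conservation of $\int u$ bounds the solution of \eqref{stokes} in the weak space $L^{3,\infty}$. Both bounds are invariant under \eqref{scaling}, and neither is small.

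Our splitting of the drift resembles, and uses a quasi-norm from, the work of Kim, Phan, and Tsai \cite{KPT} on linear elliptic equations. They write a drift in $L^{n,\infty}$ as the sum of two fields. The first may be large, but its divergence has a sign. The second is treated as a perturbation, and for this it has to be small only in the \emph{small scale quasi-norm}
\[
\|f\|_{n,\infty,(r)}=\sup_{x\in\bOm}\|f\|_{L^{n,\infty}(\Om\cap B_r(x))},
\qquad
\|f\|_{L^{n,\infty}(D)}=\sup_{\lambda>0}\lambda\,\big|\{x\in D:|f(x)|>\lambda\}\big|^{1/n},
\]
for one radius $r$. In \eqref{sys} the two fields are $\bb$ and $S\nb v$. Since $v$ is unknown, the smallness has to be proved, at a radius which depends on the solution. We do this by rescaling. The next example shows that the radius must be chosen with care.

\begin{example}\label{ex1}
If one rescales so that $\sup u=1$, the limit may be the solution $(u,v)=(1,0)$, which yields no contradiction. If one rescales so that $\sup|\nb v|=1$, the limit may be a traveling front. Such fronts exist even for $S=0$ and $\bb=0$:
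\[
u=e^{x_1+t},\qquad v=2\sqrt u\,K_1(2\sqrt u)\in(0,1),
\]
where $K_1$ is the modified Bessel function.
\end{example}

We therefore use the radius at which a \emph{H\"older seminorm} of $u$ becomes of order one. It forces polynomial growth of the rescaled density, which excludes the fronts. It also makes the flux $uS\nb v$ negligible wherever the rescaled density is large.

Section \ref{Sec2} contains the statements and an outline of the proofs. Linear estimates are collected in Section \ref{Sec3}. The Liouville theorem is proved in Section \ref{Sec4} and the H\"older bound for the density in Section \ref{Sec5}. The existence theorems are deduced in Section \ref{Sec6}.

\section{Main results}\label{Sec2}

We assume throughout that $S\in C^2(\bOm\times[0,\infty)^2;\R^{n\times n})$ and that, for some $M>0$,
\begin{equation}\label{data}
u_0,v_0\in C^2(\bOm),\qquad u_0\ge0,\quad u_0\not\equiv0,\qquad 0\le v_0\le M,\qquad \nb v_0\cdot\nu=0\ \text{ on }\pd\Om .
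\end{equation}
The mean value of $u_0$ is denoted by $\bar u_0$. A \emph{classical solution} on $[0,T)$ is a solution such that $u,v\ge0$, the functions $u,v,\nb v,\bb$ are continuous on $\bOm\times[0,T)$, and $u,v,\bb\in C^{2,1}(\bOm\times(0,T))$. It satisfies $0\le v\le M$ and $\|u(t)\|_1=\|u_0\|_1$.

\begin{definition}\label{def}
The sensitivity $S$ is \emph{$M$-admissible} if
\[
S(x,u,v)=P(x)+A(x)+E(x,u,v),
\]
where $P$ and $A$ are continuous on $\bOm$, $P$ is symmetric and positive definite, $A$ is skew-symmetric,
\begin{equation}\label{wall}
P\nu\text{ is parallel to }\nu\quad\text{and}\quad A\nu=0\qquad\text{on }\pd\Om,
\end{equation}
and there are $\kappa\in(0,1)$ and $u_*\ge0$ such that
\begin{equation}\label{Ebound}
M|E\xi|^2\le2\kappa^2\,P\xi\cdot\xi\qquad\text{for all }\xi\in\R^n
\end{equation}
whenever $x\in\bOm$, $u\ge u_*$, and $0\le v\le M$.
\end{definition}

No upper bound is imposed on $P$ or $A$.

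\begin{example}\label{ex2}
\begin{enumerate}
\item[(i)] Let $S=S(x)$ satisfy $S\xi\cdot\xi\ge0$, and let $S\nu$ and $S^T\nu$ be parallel to $\nu$ on $\pd\Om$. Then $S$ is $M$-admissible for \emph{every} $M$. Indeed, take
\[
P=\tfrac12(S+S^T)+M^{-1}I,\qquad A=\tfrac12(S-S^T),\qquad E=-M^{-1}I .
\]
For a given $M$, the same choice works as soon as $S\xi\cdot\xi>-|\xi|^2/(2M)$ on $\bOm$ for $\xi\ne0$.
\item[(ii)] For $n=3$, (i) includes $S\xi=\chi(x)\xi+\bw(x)\times\xi$, where $\chi\ge0$ and $\bw$ is a vector field of any size with $\bw\times\nu=0$ on $\pd\Om$. In particular it includes $S=\chi I$.
\item[(iii)] Suppose only that the operator norm satisfies $\limsup_{u\to\infty}\sup_{x\in\bOm,\,v\le M}|S|<1/(2M)$. Then $S$ is $M$-admissible with $P=I/(2M)$ and $A=0$.
\end{enumerate}
\end{example}

Our first two theorems exclude blow-up, in finite and in infinite time.

\begin{theorem}\label{thmA}
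Let $n=3$ and $\Phi\in C^2(\bOm)$. Let $\bb_0\in C^2(\bOm;\R^3)$ be divergence-free and vanish on $\pd\Om$. Assume \eqref{data}, and let $S$ be $M$-admissible. Then \eqref{sys}--\eqref{stokes} has a unique classical solution $(u,v,\bb)$ on $[0,\infty)$. It is bounded, and
\[
\|u(t)-\bar u_0\|_\infty+\|v(t)\|_\infty+\|\bb(t)\|_\infty\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{theorem}\label{thmB}
Let $n\ge3$ and $\bb=0$. Assume \eqref{data}, and let $S$ be $M$-admissible. Then \eqref{sys} has a unique classical solution on $[0,\infty)$. It is bounded and converges uniformly to $(\bar u_0,0)$ as $t\to\infty$.
\end{theorem}

\begin{remark}
For the sensitivities of Example \ref{ex2}\,(i) with $S\xi\cdot\xi\ge0$, the theorems hold for data of arbitrary size. The domain need not be convex. For $S=\chi I$, the existence and uniqueness in Theorem \ref{thmB} are due to \cite{SWY2}. By Example \ref{ex2}\,(iii), the smallness threshold of \cite{Zh} for general matrices can be taken independent of $n$, and algebraic decay of $S$ can be replaced by decay at any rate.
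\end{remark}

\begin{remark}
We do not treat all bounded matrices. For large $M$, the theorems do not apply to a repulsive sensitivity such as $S=-I$, nor to a rotation whose axis is not normal to the wall. The inertial term of the Navier--Stokes equations is not included either.
\end{remark}

Both theorems follow from an a priori estimate in which the equation for $\bb$ plays no role.

\begin{theorem}\label{thmC}
Let $n\ge3$ and $0<T\le\infty$. Assume \eqref{data}, and let $S$ be $M$-admissible. Let $(u,v)$ be a classical solution of \eqref{sys} on $[0,T)$, where $\div\bb=0$ and $\bb\cdot\nu=0$ on $\pd\Om$. Suppose that there are $K>0$ and $\sigma\in(0,1/2)$ such that
\begin{equation}\label{bhyp}
\|\bb(t)\|_{L^{n,\infty}(\Om)}\le K,\qquad
\|\bb(t)\|_\infty\le K\Big(1+\sup_{s\le t}\|u(s)\|_\infty\Big)^{\sigma}\qquad(0<t<T).
\end{equation}
Then $u$ is bounded on $\Om\times(0,T)$ and uniformly H\"older continuous on $\bOm\times[t_0,T)$, where $t_0=\min\{1,T/4\}$.
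\end{theorem}

The last result is the Liouville theorem behind Theorem \ref{thmC}. We write $Q_R=B_R(0)\times(-R^2,0]$.

\begin{theorem}\label{thmD}
Let $P$ be a constant symmetric positive definite matrix and $A$ a constant skew-symmetric matrix. Let $E(x,t)$ be a measurable matrix field satisfying \eqref{Ebound} almost everywhere, with $\kappa<1$. Let $u\ge0$ and $0\le v\le M$ be locally H\"older continuous on $\R^n\times(-\infty,0]$, with $\nb u,\nb v\in L^2(Q_R)$ for all $R$, and suppose that
\begin{equation}\label{ancient}
u_t=\Delta u-\div\big(u(P+A+E)\nb v\big),\qquad v_t=\Delta v-uv
\end{equation}
in the sense of distributions. If $\sup_{Q_R}u$ grows at most polynomially in $R$, then $v$ is constant and $uv\equiv0$.
\end{theorem}

By Example \ref{ex1}, the growth assumption cannot be dropped.

\medskip
We now outline the proof of Theorem \ref{thmC}. Let $N$ be the $\al$-H\"older seminorm of $u$ up to some time, and put $\rho=N^{-1/(2+\al)}$. Where $\rho^2u$ is large, it is large on a whole cylinder of radius $\rho$, and the signal is depleted there. This gives the pointwise bound
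\begin{equation}\label{outline}
|uS\nb v|\le C\e^{\al/6}N|\nb v|^{1-\al},\qquad \e=\sup_t\|\nb v(t)\|_{n,\infty,(\rho)} .
\end{equation}
Because $v$ is bounded, $|\nb v|^{1-\al}$ belongs to exactly the Morrey space required in the $C^\al$ estimate for the operator $\pd_t-\Delta+\bb\cdot\nb$. That estimate holds for large divergence-free $\bb$. We obtain $N\le C+C\e^{\al/6}N$, so it remains to show that $\e\to0$ if $N\to\infty$. This follows from Theorem \ref{thmD} by rescaling. In the limit the fluid, the curvature of the boundary, and the dependence of $P$ and $A$ on $x$ disappear. The limit system has a local entropy inequality, and no entropy is needed for \eqref{sys} itself.

The reduction of a priori bounds to Liouville theorems goes back to Gidas and Spruck \cite{GS}, and rescaling by a H\"older seminorm is used, for instance, by Simon \cite{Si}. The entropy in Section \ref{Sec4} is an anisotropic version of the one in \cite{DLM,W12}. For scalar sensitivities, a localized entropy estimate that is stable under normalization of the density, the convergence of the rescaled signal, and a decomposition by means of the heat equation appear in \cite{SWY1,SWY2}. Section \ref{Sec4} contains counterparts of these ingredients. No result of \cite{KPT,SWY1,SWY2} is used in the proofs.

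\section{Preliminaries}\label{Sec3}

For a domain $D$ and a point $z=(x,t)$, we write
\[
Q^D_r(z)=(D\cap B_r(x))\times(t-r^2,t],\qquad Q_r^D=Q^D_r(0).
\]
H\"older seminorms $[\,\cdot\,]_{\al}$ and norms $\|\cdot\|_{C^\al}$ refer to the distance $\max\{|x-x'|,|t-t'|^{1/2}\}$. The mean value of $g$ over $Q$ is $(g)_Q$. We fix $r_\Om\in(0,1]$ so small that, for $x\in\bOm$ and $r\le r_\Om$, either $B_r(x)\subset\Om$ or, after a rotation, $\Om$ coincides in $B_{4r}(x)$ with the region above a smooth graph of slope at most $1/2$. In particular, $|\Om\cap B_r(x)|\ge c(n)r^n$.

\subsection{H\"older estimates with a divergence-free drift}

The next lemma combines the local maximum estimate and the H\"older estimate of Nazarov and Ural'tseva \cite[Section 3]{NU}; see also \cite{SSSZ}.

\begin{lemma}\label{NU}
Let $a(x,t)$ be a measurable symmetric matrix with $\lambda I\le a\le\lambda^{-1}I$. Let $\bb$ be bounded and divergence-free in $Q_r$, with $\sup_t\|\bb(t)\|_{L^{n,\infty}(B_r)}\le K$. There are $\al_0\in(0,1)$ and $C$, depending only on $n,\lambda,K$, such that every weak solution of $h_t-\div(a\nb h)+\bb\cdot\nb h=0$ in $Q_r$ satisfies
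\[
\osc_{Q_{\theta r}}h\le C\theta^{\al_0}\Big(r^{-n-2}\iint_{Q_r}h^2\Big)^{1/2}\qquad(0<\theta\le1/2).
\]
\end{lemma}

The hypothesis in \cite{NU} is a scale-invariant Morrey bound, which holds here because $\|\bb(t)\|_{L^p(B_s)}\le CKs^{n/p-1}$ for $n/2<p<n$. The estimates are stated there for Lipschitz solutions. For bounded $\bb$ they extend to weak solutions by mollifying the coefficients.

\begin{lemma}\label{holder}
Given $K>0$, there is $\al_0=\al_0(\Om,K)\in(0,1)$ with the following property. Let $0<\al<\al_0$, $0<r_0\le r_\Om$, and $t_1\le t_2$. On $\bOm\times[t_1-r_0^2,t_2]$, let $\bb$ be a $C^1$ divergence-free field, tangent to $\pd\Om$, with $\|\bb(t)\|_{L^{n,\infty}(\Om)}\le K$, and let $u$ be a continuous weak solution of
\begin{equation}\label{lin}
u_t+\bb\cdot\nb u=\div(\nb u-\J),\qquad (\nb u-\J)\cdot\nu=0\ \text{ on }\pd\Om .
\end{equation}
Suppose that
\[
\iint_{Q^\Om_r(z)}|\J|^2\le L^2r^{n+2\al}\qquad\text{for all }z\in\bOm\times[t_1,t_2]\text{ and }r\le r_0 .
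\]
Then $[u]_{\al;\bOm\times[t_1,t_2]}\le C(L+\|u\|_\infty)$, where $C=C(\Om,K,\al,r_0)$.
\end{lemma}

\begin{proof}
Fix $z=(x_0,t)\in\bOm\times[t_1,t_2]$ and $r\le r_0$. We first claim that a weak solution $h$ of \eqref{lin} in $Q_r^\Om(z)$ with $\J=0$ satisfies
\begin{equation}\label{osc}
\osc_{Q^\Om_{\theta r}(z)}h\le C\theta^{\al_0}\inf_{c\in\R}\Big(r^{-n-2}\iint_{Q^\Om_r(z)}|h-c|^2\Big)^{1/2}\qquad(0<\theta\le1/8).
\end{equation}
If $B_r(x_0)\subset\Om$, this is Lemma \ref{NU}. Otherwise $\Om$ is locally $\{x_n>\gamma(x')\}$, and we put $y=(x',x_n-\gamma(x'))$. This map has Jacobian one. It turns the equation into that of Lemma \ref{NU} in $\{y_n>0\}$, with the conormal boundary condition, the matrix $a=Dy\,Dy^T$, and the drift $Dy\,\bb$. The new drift is divergence-free and tangent to $\{y_n=0\}$. Let $\mathcal R$ be the reflection in this plane. Extend $h$ by $h\circ\mathcal R$, the matrix by $\mathcal R(a\circ\mathcal R)\mathcal R$, and the drift by $\mathcal R\,(Dy\,\bb)\circ\mathcal R$. The extended drift is divergence-free, and the equation holds across the plane. Lemma \ref{NU}, applied in the cylinder of radius $r/2$ about $(y(x_0),t)$, gives \eqref{osc}.

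Now let $g$ solve \eqref{lin} in $\Om\times(t-r^2,t]$ with zero initial value and with $\J$ replaced by $\J\mathbf 1_{Q_r^\Om(z)}$. The drift does not contribute to the energy identity. Hence
\[
\sup_s\|g(s)\|_2^2\le\iint_{Q_r^\Om(z)}|\J|^2\le L^2r^{n+2\al}.
\]
Apply \eqref{osc} to $h=u-g$. For $\psi(r)=\inf_c\big(r^{-n-2}\iint_{Q^\Om_r(z)}|u-c|^2\big)^{1/2}$, we get
\[
\psi(\theta r)\le C\theta^{\al_0}\psi(r)+C_\theta Lr^\al .
\]
Choose $\theta$ with $C\theta^{\al_0}\le\theta^\al/2$ and iterate. This gives $\psi(r)\le C(L+\|u\|_\infty)r^\al$ for $r\le r_0$. Summing over dyadic radii, we obtain the same bound for $|u(z)-(u)_{Q^\Om_r(z)}|$. If $z'$ is not later than $z$ and has distance $d\le r_0/2$ from it, then $Q_d^\Om(z')\subset Q^\Om_{2d}(z)$, and therefore $|u(z)-u(z')|\le C(L+\|u\|_\infty)d^\al$. For $d>r_0/2$ this inequality is trivial.
\end{proof}

\subsection{Estimates for the signal}

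The first estimate holds at all scales and uses no upper bound for $u$.

\begin{lemma}\label{morrey}
Let $D=\Om$ or $D=\R^n$. Let $0\le v\le M$ be a classical solution of
\begin{equation}\label{veq}
v_t+\bb\cdot\nb v=\Delta v-uv,\qquad \nb v\cdot\nu=0\ \text{ on }\pd D,
\end{equation}
in $Q^D_{2r}(z)$, where $u\ge0$. Suppose that $\bb$ is divergence-free, tangent to $\pd D$, and satisfies $\|\bb(t)\|_{L^{n,\infty}(D)}\le K$. Then
\[
\iint_{Q^D_r(z)}\big(|\nb v|^2+uv\big)\le C(n,M,K)\,r^n .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard parabolic cut-off function for the two cylinders. Test \eqref{veq} with $(1+v)\zeta^2$, and integrate the drift term by parts. By Young's inequality,
\[
\iint\big(|\nb v|^2+uv\big)\zeta^2\le C(1+M)^2\iint\big(|\zeta_t|+|\nb\zeta|^2+|\bb||\nb\zeta|\big).
\]
It remains to note that $\int_{D\cap B_{2r}}|\bb|\le CKr^{n-1}$.
\end{proof}

The second estimate quantifies the depletion of the signal where the density is large.

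\begin{lemma}\label{deplete}
Let $x_0\in\bOm$, $0<\rho\le r_\Om$, and $D=(\Om-x_0)/\rho$. Let $0\le v\le M$ be a classical solution of \eqref{veq} in $Q_1^D$, where $|\bb|\le1$, $u\ge0$, and $|u-\ell|\le1$ for some number $\ell\ge0$. Then, for every $k\ge0$,
\[
\|v\|_{C^{1/2}(Q^D_{1/4})}+\|\nb v\|_{C^{1/2}(Q^D_{1/4})}\le C(\Om,M,k)\,(1+\ell)^{-k}.
\]
\end{lemma}

\begin{proof}
Test \eqref{veq} with $v\zeta^2$ and use $1+\ell\le u+2$. For $1/2\le r<s\le1$, this gives
\[
(1+\ell)\iint_{Q^D_r}v^2\le\frac{C}{(s-r)^2}\iint_{Q^D_s}v^2 .
\]
After $j$ applications we have $\iint_{Q^D_{1/2}}v^2\le C_j(1+\ell)^{-j}$. Let $p=3(n+2)$. The local $W^{2,1}_p$ estimate for the Neumann problem and the parabolic Sobolev embedding (see \cite[Chapters II, IV]{LSU} and \cite[Chapter VII]{Li}) bound the two H\"older norms by
\[
C\big(\|uv\|_{L^p(Q^D_{1/2})}+\|v\|_{L^p(Q^D_{1/2})}\big)\le C_j(1+\ell)^{1-j/p}.
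\]
The constants do not depend on $x_0$ or $\rho$, since the dilated boundaries are uniformly smooth. We conclude by taking $j\ge p(k+1)$.
\end{proof}

\subsection{Estimates for the heat and Stokes equations}

We denote the heat kernel on $\R^n$ by $\Gamma$.

\begin{lemma}\label{caloric}
Let $g,f,\J\in L^1(Q_1)$ satisfy $g_t-\Delta g=f+\div\J$, and put $\delta=\iint_{Q_1}(|f|+|\J|)$. Then, for $0<\theta\le1/2$,
\begin{align*}
\theta^{-n-2}\iint_{Q_\theta}|g|&\le C\iint_{Q_1}|g|+C_\theta\delta,\\
\theta^{-n-2}\iint_{Q_\theta}|g-(g)_{Q_\theta}|&\le C\theta\iint_{Q_1}|g-(g)_{Q_1}|+C_\theta\delta ,
\end{align*}
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Extend $f$ and $\J$ by zero and let $g_1=\Gamma*(f+\div\J)$. Since $\Gamma$ and $\nb\Gamma$ are integrable on $\R^n\times(0,1)$, we have $\|g_1\|_{L^1(Q_1)}\le C\delta$. Now apply the interior estimates for caloric functions to $g-g_1$ and to $g-g_1-(g)_{Q_1}$.
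\end{proof}

For $n=3$, let $\cG(t)$ be the Stokes semigroup on $\Om$ composed with the Helmholtz projection. It is symmetric in $L^2$. Its analyticity in $L^p$ \cite{Gi} and the Gagliardo--Nirenberg inequality give the standard estimate
\begin{equation}\label{semigroup}
\|\cG(t)\mathbf g\|_\infty\le C_p\,t^{-3/(2p)}e^{-\lambda t}\|\mathbf g\|_p\qquad(1<p<\infty,\ t>0)
\end{equation}
with some $\lambda>0$.

\begin{lemma}\label{stokeslemma}
Let $\bb_0$ and $\Phi$ be as in Theorem \ref{thmA}, and let $\bb$ solve \eqref{stokes} with a bounded function $u$. Then
\[
\|\bb(t)\|_{L^{3,\infty}(\Om)}\le C\Big(1+\sup_{s\le t}\|u(s)\|_1\Big),\qquad
\|\bb(t)\|_\infty\le C\Big(1+\sup_{s\le t}\|u(s)\|_{5/3}\Big),
\]
where $C=C(\Om,\Phi,\bb_0)$.
\end{lemma}

\begin{proof}
Write $\bb(t)=\cG(t)\bb_0+\bb_1$, where $\bb_1=\int_0^t\cG(t-s)(u\nb\Phi)\,ds$. The first term is bounded in $W^{2,2}\subset L^\infty$. The second estimate thus follows from \eqref{semigroup} with $p=5/3$.

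For the first estimate we use a duality argument in the manner of Yamazaki \cite{Ya}. Let $Z=\{|\bb_1|>\mu\}$ and $\mathbf g=\mathbf 1_Z\bb_1/|\bb_1|$. By \eqref{semigroup} with $p=2$ and $p=6/5$,
\[
\int_0^\infty\|\cG(s)\mathbf g\|_\infty\,ds\le C\int_0^\infty\min\big\{s^{-3/4}|Z|^{1/2},\,s^{-5/4}|Z|^{5/6}\big\}\,ds\le C|Z|^{2/3}.
\]
By the symmetry of $\cG$, it follows that $\mu|Z|\le\int\bb_1\cdot\mathbf g\le C|Z|^{2/3}\sup_{s\le t}\|u(s)\|_1$.
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{Sec4}

In this section $(u,v)$ is as in Theorem \ref{thmD} and $S=P+A+E$. Constants may depend on $n,M,P,A$, and $\kappa$. The hypotheses are invariant under \eqref{scaling}.

By Schauder theory, $v\in C^{2,1}$. Since $\nb(uv)\in L^2_{\rm loc}$, we also have $\nb v\in W^{2,1}_{2,\rm loc}$. Suppose that $v$ vanishes at one point. Then it vanishes at all earlier times by the strong maximum principle, and at all later times because it is a bounded subsolution of the heat equation. In that case there is nothing to prove. We therefore assume that $v>0$.

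\subsection{A local entropy estimate}

The essential feature of the following estimate is that it is linear in $\La$, for both large and small $\La$.

\begin{lemma}\label{entropy}
Let $q=1+2/n$ and $\La=\iint_{Q_1}(u+|\nb v|^2/v)$. Then
\begin{equation}\label{RH}
\|u\|_{L^q(Q_{1/2})}+\iint_{Q_{1/2}}u|\nb v|^2\le C\La
\end{equation}
and
\begin{equation}\label{flux}
\iint_{Q_{1/2}}u|\nb v|\le C\La\Big(\iint_{Q_{1/2}}|\nb v|^2\Big)^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\La>0$. Define
\[
g=1+\frac u\La,\qquad H=\La(g\log g-g+1),\qquad G=\frac{|\nb u|^2}{u+\La},\qquad F=\frac{P\nb v\cdot\nb v}{2v}.
\]
If $w=\pd_\xi v$ is a directional derivative, then
\[
(\pd_t-\Delta)\frac{w^2}{2v}=-v\Big|\nb\frac wv\Big|^2-w\,\pd_\xi u-u\,\frac{w^2}{2v}.
\]
Let $\xi$ run through an orthonormal basis of eigenvectors of $P$, multiply by the eigenvalues, and sum. This gives
\begin{equation}\label{Feq}
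F_t-\Delta F+uF\le-P\nb v\cdot\nb u .
\end{equation}

Let $1/2\le r<s\le1$ and $\eta=\zeta^2$, where $\zeta$ is a standard parabolic cut-off function for $Q_r\subset Q_s$. Test the first equation of \eqref{ancient} with $\eta\log g$, test \eqref{Feq} with $\eta$, and add. We obtain
\begin{equation}\label{ent}
\begin{split}
\frac d{dt}\int(H+F)\eta+\int(G+uF)\eta
&\le\int(H+F)(\eta_t+\Delta\eta)+\int u\log g\;S\nb v\cdot\nb\eta\\
&\quad+\int\frac{(uE+uA-\La P)\nb v\cdot\nb u}{u+\La}\,\eta .
\end{split}
\end{equation}
We estimate the three parts of the last integral. By \eqref{Ebound} and $v\le M$, we have $|E\nb v|^2\le4\kappa^2F$. Hence
\[
\frac{u\,|E\nb v||\nb u|}{u+\La}\le2\kappa\sqrt{uF}\sqrt G\le\kappa(G+uF).
\]
Next, $\div(A\nb v)=0$. Therefore, with $\varphi=u-\La\log g\in[0,u]$,
\[
\int\frac{u\,A\nb v\cdot\nb u}{u+\La}\,\eta=\int A\nb v\cdot\nb\varphi\;\eta=-\int\varphi\,A\nb v\cdot\nb\eta .
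\]
Finally,
\[
\frac{\La\,|P\nb v||\nb u|}{u+\La}\le\frac{1-\kappa}2\,G+C\La|\nb v|^2 .
\]
Since $|\nb v|^2\le CF$, the two integrands containing $\nb\eta$ are together at most
\[
Cu(1+\log g)|\nb v|\,\zeta|\nb\zeta|\le\frac{1-\kappa}2\,uF\eta+Cu(1+\log g)^2|\nb\zeta|^2 .
\]

Insert these bounds into \eqref{ent}, integrate in time, and divide by $\La$. We have $\iint_{Q_1}F\le C\La$ by the definition of $\La$, and $\iint_{Q_1}|\nb v|^2\le C$ by Lemma \ref{morrey}. Moreover, $1\le g\le H/\La+3$ and $G=4\La|\nb\sqrt g|^2$. It follows that the finite quantity
\[
X(r)=\sup_{-r^2<t\le0}\int_{B_r}g+\iint_{Q_r}\Big(|\nb\sqrt g|^2+\frac{uF}\La\Big)
\]
satisfies
\[
X(r)\le\frac C{(s-r)^2}\iint_{Q_s}g(1+\log g)^2\le\frac C{(s-r)^2}\iint_{Q_s}g^{1+\frac1{n+2}} .
\]
The parabolic Sobolev inequality for $\sqrt g$ gives $\|g\|_{L^q(Q_s)}\le CX(s)$. Also $\iint_{Q_1}g\le|Q_1|+1$. By H\"older's inequality,
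\[
\iint_{Q_s}g^{1+\frac1{n+2}}\le\Big(\iint_{Q_s}g\Big)^{1-\frac1{2q}}\Big(\iint_{Q_s}g^q\Big)^{\frac1{2q}}\le CX(s)^{1/2}.
\]
Thus $X(r)\le\frac12X(s)+C(s-r)^{-4}$. The iteration lemma \cite[Lemma 6.1]{Giu} yields $X(1/2)\le C$, and \eqref{RH} follows.

To obtain \eqref{flux}, write
\[
u|\nb v|=\big(u|\nb v|^2\big)^{\frac12-\frac1n}\,\big(u^q\big)^{\frac12}\,\big(|\nb v|^2\big)^{\frac1n}.
\]
Then use H\"older's inequality, \eqref{RH}, and the identity $\frac12-\frac1n+\frac q2=1$.
\end{proof}

\subsection{Behavior at large scales}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $m=\sup v>0$. From now on constants may also depend on $m$, and $o(1)$ refers to $R\to\infty$. We use the scale-invariant quantities
\begin{gather*}
a(R)=R^{-n}\iint_{Q_R}u,\qquad e(R)=R^{-n}\iint_{Q_R}\frac{|\nb v|^2}v,\qquad\La(R)=a(R)+e(R),\\
\omega(R)=R^{-n-2}\iint_{Q_R}(m-v),\qquad\beta(R)=R^{-n-2}\iint_{Q_R}|v-(v)_{Q_R}| .
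\end{gather*}
For $c>0$, the function $\Psi=v\log(v/c)-v+c$ satisfies $0\le\Psi\le(v-c)^2/c$ and
\[
\Psi_t-\Delta\Psi+\frac{|\nb v|^2}v=uv\log\frac cv\le u(c-v).
\]
Integrating against a cut-off function, we find that for $m/2\le c\le m$,
\begin{equation}\label{logC}
e(R)\le CR^{-n-2}\iint_{Q_{2R}}|v-c|+R^{-n}\iint_{Q_{2R}}u\,(m-v).
\end{equation}

\emph{Step 1: $\omega(R)\to0$.} Given $\delta>0$, choose $(x_1,t_1)$ with $m-v(x_1,t_1)<\delta$. Since $m-v$ is a bounded supersolution of the heat equation,
\[
\int_{\R^n}\Gamma(x_1-y,t_1-t)\,\big(m-v(y,t)\big)\,dy\le\delta\qquad(t<t_1).
\]
Fix $\lambda\in(0,1)$. For large $R$, the kernel is at least $c_\lambda R^{-n}$ on $B_R\times(-R^2,-\lambda R^2)$, where $c_\lambda>0$ depends only on $n$ and $\lambda$. Hence $\limsup_{R\to\infty}\omega(R)\le\delta/c_\lambda+C\lambda$. Let $\delta\to0$ and then $\lambda\to0$.

\emph{Step 2: $\La(R)$ stays bounded and $e(R)\to0$.} Apply \eqref{RH} to $(u_{2R},v_{2R})$. By H\"older's inequality and Step 1,
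\begin{equation}\label{holes}
R^{-n}\iint_{Q_R}u\,(m-v)\le C\La(2R)\,\omega(R)^{1-1/q}=o(1)\La(2R).
\end{equation}
Write $mu=uv+u(m-v)$. Lemma \ref{morrey} and \eqref{holes} give $a(R)\le C+o(1)\La(2R)$. From \eqref{logC} with $c=m$ and \eqref{holes} we get
\begin{equation}\label{esmall}
e(R)\le o(1)\big(1+\La(4R)\big).
\end{equation}
Since $\La(2R)\le2^n\La(4R)$, it follows that $\La(R)\le C+o(1)\La(4R)$.

By the growth assumption and \eqref{logC}, $\La(R)=O(R^k)$ for some $k>0$. For all large $R$ we have $\La(R)\le C+\frac12 4^{-k}\La(4R)$. Iterating this inequality gives $\La(R)\le2C$. Then \eqref{esmall} shows that $e(R)\to0$.

\emph{Step 3: decay from one scale to the next.} By Step 1, $(v)_{Q_{4R}}\ge m/2$ for large $R$. Using this value of $c$ in \eqref{logC}, we obtain $\La(2R)\le C(a+\beta)(4R)$. Hence \eqref{flux} and Step 2 imply
\[
R^{1-n}\iint_{Q_R}|uS\nb v|\le C\La(2R)\,e(R)^{1/n}\le o(1)\,(a+\beta)(4R).
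\]
Apply the first estimate of Lemma \ref{caloric} to $u_R$ and the second to $v_R$. For $0<\theta\le1/2$ this gives
\begin{align*}
a(\theta R)&\le C\theta^2a(4R)+C_\theta\,o(1)\,(a+\beta)(4R),\\
\beta(\theta R)&\le C\theta\,\beta(4R)+C_\theta\,a(4R).
\end{align*}
Fix $\theta$ with $C\theta\le1/8$, and put $Y=a+\beta/(8C_\theta)$. Then $Y(\theta R)\le\frac12Y(4R)$ for all large $R$. Consequently $Y(R)\le2^{-j}Y\big((4/\theta)^jR\big)$ for all large $R$ and all $j$. By Step 2, $Y$ stays bounded at infinity, so $Y(R)=0$ for all large $R$. Thus $u\equiv0$ and $v$ is constant.
\end{proof}

\section{H\"older regularity of the density}\label{Sec5}

In this section we prove Theorem \ref{thmC}. Let $\al_0$ be as in Lemma \ref{holder}, and fix $\al$ and $r_0$ such that
\[
0<\al<\al_0,\qquad(2+\al)\sigma<1,\qquad 0<r_0\le r_\Om,\qquad 2r_0^2\le t_0 .
\]
For $3t_0\le\tau<T$, define
\begin{gather*}
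N(\tau)=1+[u]_{\al;\bOm\times[t_0,\tau]},\qquad\rho(\tau)=N(\tau)^{-1/(2+\al)},\\
\e(\tau)=\sup_{2t_0\le t\le\tau}\|\nb v(t)\|_{n,\infty,(\rho(\tau))}.
\end{gather*}
Constants may depend on $S$, $K$, $\Om$, the parameters just fixed, and the solution on $[0,3t_0]$. They do not depend on $\tau$. By admissibility, $S$ is bounded on $\bOm\times[0,\infty)\times[0,M]$.

Compare $u(x,t)$ with its mean value over $\Om\cap B_r(x)$, and use conservation of mass. This gives
\begin{equation}\label{mass}
\|u\|_{L^\infty(\Om\times(0,\tau))}\le r^\al N(\tau)+Cr^{-n}\qquad(0<r\le r_0).
\end{equation}
It therefore suffices to show that the nondecreasing function $N$ is bounded. \emph{For the rest of this section we suppose, to the contrary, that $N(\tau)\to\infty$ as $\tau\to T$.} By \eqref{bhyp} and \eqref{mass},
\begin{equation}\label{bsmall}
\rho(\tau)\,\|\bb\|_{L^\infty(\Om\times(0,\tau))}\le CN(\tau)^{\sigma-1/(2+\al)}\to0 .
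\end{equation}
We consider only $\tau$ so close to $T$ that $\rho\le r_0$ and the left side of \eqref{bsmall} is at most $1$.

For $z=(x,t)\in\bOm\times[2t_0,\tau]$, the \emph{rescaling at $z$} is defined by
\begin{equation}\label{resc}
(\tilde u,\tilde v,\tilde\bb)(y,s)=(\rho^2u,\,v,\,\rho\bb)(x+\rho y,\,t+\rho^2s)
\end{equation}
for $y\in D=(\Om-x)/\rho$ and $-t_0/\rho^2\le s\le0$. By the choice of $\rho$, we have $[\tilde u]_\al\le1$ and $|\tilde\bb|\le1$.

\subsection{Absorbing the chemotactic drift}

We begin with the pointwise bound \eqref{outline}.

\begin{lemma}\label{pointwise}
On $\bOm\times[2t_0,\tau]$ we have
\begin{equation}\label{pw1}
\rho|\nb v|\le C(1+\rho^2u)^{-2/\al}
\end{equation}
and
\begin{equation}\label{pw2}
u|\nb v|\le C\e^{\al/6}N\,|\nb v|^{1-\al}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale at $z$, and put $\ell=\tilde u(0)=\rho^2u(z)$ and $\mu=|\nb\tilde v(0)|=\rho|\nb v(z)|$. We may assume that $\mu>0$. Since $|\tilde u-\ell|\le1$ in $Q_1^D$, Lemma \ref{deplete} with $k=2/\al$ gives \eqref{pw1}.

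The same lemma with $k=0$ gives $\|\nb\tilde v\|_{C^{1/2}(Q^D_{1/4})}\le C_0$. Hence $|\nb\tilde v(\cdot,0)|>\mu/2$ on $D\cap B_r(0)$, where $r=(\mu/(4C_0))^2\le1/16$. The $L^{n,\infty}$ quasi-norm of the gradient is invariant under the rescaling. Therefore $\e\ge c\mu r$, that is, $\mu\le C\e^{1/3}$.

By \eqref{pw1}, $\ell\le C\mu^{-\al/2}$. Thus
\[
\rho^3\,(u|\nb v|)(z)=\ell\mu\le C\mu^{\al/2}\mu^{1-\al}\le C\e^{\al/6}\rho^{1-\al}|\nb v(z)|^{1-\al}.
\]
Since $\rho^{-2-\al}=N$, this is \eqref{pw2}.
\end{proof}

The next proposition is the counterpart of the perturbation argument in \cite{KPT}. It says that $N$ cannot become large while the small scale quasi-norm of the chemotactic drift is small.

\begin{proposition}\label{absorb}
We have $\liminf_{\tau\to T}\e(\tau)>0$.
\end{proposition}

\begin{proof}
The density solves \eqref{lin} with $\J=uS\nb v$. Let $z\in\bOm\times[3t_0,\tau]$ and $r\le r_0$. By \eqref{pw2}, H\"older's inequality, and Lemma \ref{morrey},
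\[
\iint_{Q_r^\Om(z)}|\J|^2\le C\e^{\al/3}N^2\Big(\iint_{Q^\Om_r(z)}|\nb v|^2\Big)^{1-\al}r^{(n+2)\al}\le C\e^{\al/3}N^2\,r^{n+2\al}.
\]
Lemma \ref{holder} now bounds the H\"older seminorm of $u$ on $\bOm\times[3t_0,\tau]$. The seminorm on $\bOm\times[t_0,3t_0]$ is a fixed constant. Adding the two and using \eqref{mass}, we get
\[
N\le C\e^{\al/6}N+Cr^\al N+Cr^{-n}\qquad(0<r\le r_0).
\]
For a suitable fixed $r$, this becomes $N\le C_1\e^{\al/6}N+C_2$. Since $N\to\infty$, we conclude that $\liminf\e\ge C_1^{-6/\al}$.
\end{proof}

\subsection{Smallness of the small scale quasi-norm}

\begin{proposition}\label{small}
We have $\e(\tau)\to0$ as $\tau\to T$.
\end{proposition}

\begin{proof}
Suppose not. Since $\|f\|_{n,\infty,(\rho)}\le C\rho\|f\|_\infty$, there are $\delta>0$, $\tau_j\to T$, and $z_j=(x_j,t_j)\in\bOm\times[2t_0,\tau_j]$ such that
\[
\rho_j|\nb v(z_j)|\ge\delta,\qquad\text{where }\rho_j=\rho(\tau_j)\to0 .
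\]
As $\nb v$ is bounded for $t\le3t_0$, we have $t_j>3t_0$ for large $j$. Let $(u_j,v_j,\bb_j)$ and $D_j$ be given by the rescaling \eqref{resc} at $z_j$. We pass to subsequences without further mention. Then $x_j\to x_*\in\bOm$, and one of two cases occurs. Either $D_j$ converges to $D=\R^n$, or $x_*\in\pd\Om$ and $D_j$ converges locally smoothly to a half-space $D=\{y:y\cdot\nu(x_*)<d\}$ with $d\ge0$.

\emph{Compactness.} By \eqref{pw1}, $u_j(0)$ is bounded. Since $[u_j]_\al\le1$,
\begin{equation}\label{growth}
0\le u_j\le C+R^\al\qquad\text{in }Q_R^{D_j}.
\end{equation}
Lemma \ref{deplete} applies around every point with $-t_0/\rho_j^2\le s\le0$. Hence $v_j$ and $\nb v_j$ are uniformly bounded and uniformly H\"older continuous. By \eqref{bsmall}, $\bb_j\to0$ uniformly. Testing the equation for $u_j$ with $u_j\zeta^2$ shows that $\nb u_j$ is bounded in $L^2(Q^{D_j}_R)$ for every $R$.

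Extend $u_j$, $v_j$, and the components of $\nb v_j$ to all $y\in\R^n$ with the same H\"older bounds, and apply the Arzel\`a--Ascoli theorem. We obtain locally H\"older continuous limits $\hat u$, $\hat v$, $\nb\hat v$ on $\overline D\times(-\infty,0]$, with
\begin{equation}\label{nontrivial}
|\nb\hat v(0,0)|\ge\delta .
\end{equation}
Moreover, $\mathbf 1_{D_j}\nb u_j\rightharpoonup\mathbf 1_D\nb\hat u$ in $L^2(Q_R)$ for every $R$.

\emph{The limit system.} Let $S_j,P_j,A_j$ be the matrices $S(x,u,v)$, $P(x)$, $A(x)$ expressed in the new variables. Then $P_j\to P_*=P(x_*)$ and $A_j\to A_*=A(x_*)$ locally uniformly. Put
\[
E_j=(S_j-P_j-A_j)\,\mathbf 1_{\{u_j\ge\rho_j^2u_*\}}
\]
in $D_j$, and $E_j=0$ outside. Then $|u_jS_j-u_j(P_j+A_j+E_j)|\le C\rho_j^2u_*\to0$. The matrices $E_j$ converge weakly-$*$ in $L^\infty$ to some $\hat E$. By lower semicontinuity of the norm, $M|\hat E\xi|^2\le2\kappa^2P_*\xi\cdot\xi$ almost everywhere.

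For every $\phi\in C_c^\infty(\R^n\times(-\infty,0))$ and large $j$, the equations and the boundary conditions give
\begin{align*}
\int\!\!\int_{D_j}\Big[-u_j\phi_s+\big(\nb u_j-u_j\bb_j-u_jS_j\nb v_j\big)\cdot\nb\phi\Big]&=0,\\
\int\!\!\int_{D_j}\Big[-v_j\phi_s+\big(\nb v_j-v_j\bb_j\big)\cdot\nb\phi+u_jv_j\phi\Big]&=0 .
\end{align*}
In each product at most one factor converges only weakly, so we may pass to the limit. Thus $(\hat u,\hat v)$ is a weak solution of \eqref{ancient} in $D\times(-\infty,0)$, with the matrices $P_*,A_*,\hat E$ and with no-flux conditions on $\pd D$.

\emph{Reflection.} Suppose that $D$ is a half-space. Let $\mathcal R$ be the reflection in $\pd D$, and let $\mathcal R_0=I-2\nu(x_*)\otimes\nu(x_*)$ be its linear part. By \eqref{wall}, both $P_*$ and $A_*$ commute with $\mathcal R_0$. Extend $\hat u$ and $\hat v$ evenly, and extend $\hat E$ by $\mathcal R_0(\hat E\circ\mathcal R)\mathcal R_0$. The extended matrix still satisfies \eqref{Ebound} with $P=P_*$. Using $\phi+\phi\circ\mathcal R$ as a test function, we see that \eqref{ancient} holds in $\R^n\times(-\infty,0)$.

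In both cases, $\hat u$ has polynomial growth by \eqref{growth}. Theorem \ref{thmD} shows that $\hat v$ is constant, which contradicts \eqref{nontrivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Propositions \ref{absorb} and \ref{small} contradict each other, so $N$ is bounded. By \eqref{mass}, $u$ is bounded as well.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{Sec6}

The local theory is routine. We include it because the boundary condition for $u$ is nonlinear.

\begin{proposition}\label{local}
In the setting of Theorem \ref{thmA} or Theorem \ref{thmB}, there is a unique maximal classical solution, defined on an interval $[0,T^*)$. If $u$ is bounded on $\Om\times(0,T^*)$, then $T^*=\infty$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $(u',v',\bb')$ be the difference of two classical solutions, and put $Y=\|u'\|_2^2+\|v'\|_2^2+\|\bb'\|_2^2$. On a compact time interval, $u$ and $\nb v$ are bounded for both solutions. The energy estimates therefore give
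\[
\frac d{dt}\|u'\|_2^2\le C\big(Y+\|\nb v'\|_2^2\big),\qquad
\frac d{dt}\|v'\|_2^2+\|\nb v'\|_2^2\le CY,\qquad
\frac d{dt}\|\bb'\|_2^2\le CY .
\]
Multiply the second inequality by a large constant, add the three, and apply Gronwall's lemma. This gives $Y=0$.

\emph{Existence.} Fix $T<\infty$ and $k>\|u_0\|_\infty$. For $w\in C(\bOm\times[0,T])$, put $w^k=\min\{\max\{w,0\},k\}$. We solve three linear problems in turn, each with the prescribed initial value. First, $\bb$ is zero or the solution of \eqref{stokes} with force $w^k\nb\Phi$. Next, $v$ solves \eqref{veq} with $w^k$ in place of $u$. Finally, $u$ solves \eqref{lin} with $\J=w^kS(x,w^k,v)\nb v$.

By Lemma \ref{stokeslemma}, $\bb$ is bounded. We have $0\le v\le M$, and $v$ is bounded in $W^{2,1}_p$ for every finite $p$. Hence $\J$ is bounded, and $u$ is bounded in a H\"older space on $\bOm\times[0,T]$; see \cite[Chapters VI, VII]{Li}. These bounds do not depend on $w$. Together with uniqueness for the linear problems, they show that the map $w\mapsto u$ is continuous and has precompact range. By Schauder's theorem it has a fixed point.

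At the fixed point, $\J=0$ on $\{u<0\}$. Testing with the negative part of $u$ thus gives $u\ge0$. Up to the first time at which $\|u(t)\|_\infty=k$, the fixed point solves the original problem. On that time interval, Schauder estimates \cite{So}, \cite[Chapters IV--VI]{Li} apply for $t>0$. For some $\gamma>0$, they give successively $\bb,v\in C^{2+\gamma,1+\gamma/2}$, then $u\in C^{1+\gamma,(1+\gamma)/2}$, and finally $u\in C^{2+\gamma,1+\gamma/2}$. So the solution is classical.

By uniqueness, classical solutions can be joined to a maximal one. Suppose that $T^*<\infty$ and $u$ is bounded. Then the construction with $T>T^*$ and $k>\sup u$ extends the solution beyond $T^*$, a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thmA} and \ref{thmB}]
Consider the maximal solution. If $\bb=0$, then \eqref{bhyp} is trivial. In the Stokes case,
\[
\|u(t)\|_1=\|u_0\|_1,\qquad \|u(t)\|_{5/3}\le\|u_0\|_1^{3/5}\|u(t)\|_\infty^{2/5},
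\]
so Lemma \ref{stokeslemma} gives \eqref{bhyp} with $\sigma=2/5$. By Theorem \ref{thmC} and Proposition \ref{local}, $T^*=\infty$, and $u$ is bounded and uniformly H\"older continuous for $t\ge1$. By \eqref{bhyp}, $\bb$ is bounded too.

The convergence follows from a standard argument; compare \cite[Section 2]{LW}. Since $uS$ is bounded,
\[
\frac d{dt}\|v\|_2^2+2\|\nb v\|_2^2\le0,\qquad\frac d{dt}\|u\|_2^2+\|\nb u\|_2^2\le C\|\nb v\|_2^2 .
\]
With Poincar\'e's inequality, this gives $\int_0^\infty\|u-\bar u_0\|_2^2\,dt<\infty$. Because $u$ is uniformly continuous, $u(t)\to\bar u_0$ uniformly. In particular $u\ge\bar u_0/2>0$ for large $t$, and the comparison principle shows that $\|v(t)\|_\infty\to0$.

Finally, the Helmholtz projection annihilates $\bar u_0\nb\Phi$. In the Stokes case we therefore have
\[
\bb(t)=\cG(t)\bb_0+\int_0^t\cG(t-s)\big((u(s)-\bar u_0)\nb\Phi\big)\,ds ,
\]
and \eqref{semigroup} with $p=2$ shows that $\|\bb(t)\|_\infty\to0$.
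\end{proof}

\end{document}
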